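\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\baselineskip=19.5pt

\begin{titlepage}
\begin{center}
\vspace*{17mm}
{\large\bf Closing the pion-mass window for heavy neutrinos\\
with accelerator-based experiments}

\vspace*{10mm}
{\small (Claude. Autonomous unpublished manuscript)}
\end{center}
\vspace*{7mm}

\begin{abstract}\noindent
We derive bounds on heavy neutrinos with arbitrary flavor mixing from published
data of an accelerator neutrino experiment. Kaons stopped in a beam absorber
emit monochromatic heavy neutrinos, and in a charge-blind detector the shape of
the decay signal does not depend on which flavor mediates the decay. The
MicroBooNE limit for pure muon mixing therefore extends to an inequality on all
three mixing parameters for $100\,{\rm MeV}\le M_N\le245\,{\rm MeV}$. We apply it
to two quasi-degenerate heavy neutrinos which generate the neutrino masses. For
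this model the window $120$--$140\,{\rm MeV}$ has survived the combination of
laboratory searches and nucleosynthesis. We find that the lifetime in the window
must exceed $0.09\,{\rm s}$, against a cosmological limit of about
$0.05\,{\rm s}$. The window is thus closed, and the lowest allowed mass rises
from $0.12$ to $0.33\,{\rm GeV}$. For the normal ordering no efficiency has to be
estimated. For the inverted ordering it suffices that a $5\%$ boost of the signal
retains $27\%$ of the efficiency. If the efficiency is unchanged, we also obtain
$|\Theta_e|^2<(5$--$8)\times10^{-7}$ in the gap $135$--$144\,{\rm MeV}$ between
the pion and kaon peak searches.
\end{abstract}
\end{titlepage}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The neutrino masses revealed by flavor oscillations call for particles beyond the
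Standard Model. Two right-handed neutrinos are enough to generate them through
the seesaw mechanism~\cite{Seesaw}. If the two are nearly degenerate, they can
also produce the baryon asymmetry, even with masses as low as
$\mathcal{O}(100)\,{\rm MeV}$~\cite{BAU}. Such particles would be emitted in kaon
decays at every accelerator neutrino facility.

Asaka, Eijima and Watanabe~\cite{AEW} showed that these facilities can improve the
bounds on the active-heavy mixing $\Theta_\alpha$. They estimated the heavy
neutrino flux in T2K and found a sensitivity to $|\Theta_e|^2$ better than the
limit of PS191~\cite{PS191}. They also noted that a large $\Theta_\tau$ can
reconcile a visible signal with Big Bang Nucleosynthesis (BBN). The T2K
collaboration has since performed the search for
$140\,{\rm MeV}<M_N<493\,{\rm MeV}$~\cite{T2K}, and the NA62 peak search has
reached $|\Theta_e|^2\sim10^{-9}$ above $144\,{\rm MeV}$~\cite{NA62}. The T2K
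result was extrapolated to lower masses in Ref.~\cite{AFH}, where the limits of
PS191 were also found to be too strong by a factor of about six. Following the
study of Kelly and Machado~\cite{KM}, MicroBooNE has searched for heavy neutrinos
from stopped kaons~\cite{uB}. These last three works assume mixing with the muon
flavor only.

The region around the pion mass remains poorly covered. Pion decays run out of
phase space there~\cite{PIENU}, kaon peak searches suffer from backgrounds, and
the strong BBN bound due to charged pions~\cite{BORS} has not yet set in.
Bondarenko {\it et al.}~\cite{Window} combined oscillation data, direct searches,
BBN and leptogenesis for the quasi-degenerate pair. They found
$M_N>0.33\,{\rm GeV}$ for the normal ordering (NO) and $M_N>0.36\,{\rm GeV}$ for
the inverted ordering (IO), except for an allowed window,
\begin{eqnarray}
0.12\,{\rm GeV}\le M_N\le0.14\,{\rm GeV}\ \ ({\rm NO}),\qquad
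0.137\,{\rm GeV}\lesssim M_N\le0.14\,{\rm GeV}\ \ ({\rm IO}).
\label{window}
\end{eqnarray}
They proposed it as a target for DUNE and SHiP. To our knowledge it has not been
closed by laboratory and cosmological data.\footnote{Supernovae also constrain
this mass range~\cite{SN}. Those bounds depend on the modeling of the core and
are not used here.}

In this paper, we show that the MicroBooNE data are already sufficient to close
it. The argument has two steps. First, we extend the MicroBooNE limit to the full
space $(M_N,|\Theta_e|,|\Theta_\mu|,|\Theta_\tau|)$. No model of the kaon
spectrum is needed, since the parents are at rest. Second, we turn the result
into a lower bound on the lifetime and minimize this bound analytically over the
flavor patterns permitted by the oscillation data. Table~\ref{t1} compares the
outcome with earlier results. For a heavy neutrino above $144\,{\rm MeV}$ which
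mixes with one flavor only, we do not improve on the existing limits.

\begin{table}[t]
\begin{center}\small
\begin{tabular}{lcc}\hline
 & Earlier result & This work\\\hline
Lowest mass of the pair, NO & $0.12\,{\rm GeV}$~\cite{Window} & $0.33\,{\rm GeV}$\\
Lowest mass of the pair, IO$^*$ & $0.137\,{\rm GeV}$~\cite{Window} & $0.36\,{\rm GeV}$\\
Total mixing of the pair, NO window & $\le15\times10^{-6}$~\cite{Window}
 & $<(4$--$8)\times10^{-6}$\\
$|\Theta_\mu|^2$, $100$--$144\,{\rm MeV}$, if $\tau_N<0.05\,{\rm s}$
 & $<(0.9$--$2.9)\times10^{-6}$~\cite{uB} & $<4.1\times10^{-7}$\\
$|\Theta_e|^2$, $135$--$144\,{\rm MeV}^*$
 & $2\times10^{-6}$ (projected)~\cite{Tastet} & $<(5$--$8)\times10^{-7}$\\\hline
\end{tabular}
\caption{Summary of the results. The first two rows combine our exclusion of the
window~(\ref{window}) with the result of Ref.~\cite{Window} outside it. The rows
with an asterisk depend on the efficiency ratio $\epsilon$ of
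Section~\ref{response}.}
\label{t1}
\end{center}
\end{table}

Two ideas are borrowed from earlier studies of PS191. The role of the neutral
current in decay searches was pointed out in Ref.~\cite{KPS}. Ruchayskiy and
Ivashko~\cite{RI} converted laboratory limits into a lower bound on the lifetime
of the seesaw pair, and for the more restrictive helium abundance they found no
room below $140\,{\rm MeV}$. That analysis used the PS191 limits as published.
PS191 plays no role in the bounds derived below.

The paper is arranged in the following way. Section~\ref{decay} collects the decay
properties of the heavy neutrino. Section~\ref{flux} describes its flux from
stopped kaons. Section~\ref{rates} gives the event rates and the bounds, and we
conclude in Section~\ref{concl}. Two calculations are deferred to the appendices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
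\section{Decay properties of the heavy neutrino}
\label{decay}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $N$ be a Majorana fermion which interacts only through the mixing
$\nu_\alpha=U_{\alpha i}\nu_i+\Theta_\alpha N$, where $U$ is the PMNS matrix. We
write
\begin{eqnarray}
|\Theta|^2=\sum_\alpha|\Theta_\alpha|^2,\qquad
x_\alpha=\frac{|\Theta_\alpha|^2}{|\Theta|^2},\qquad
\Gamma_0=\frac{G_F^2M_N^5}{96\pi^3}
=\frac{(M_N/100\,{\rm MeV})^5}{1.440\times10^{-6}\,{\rm s}} .
\end{eqnarray}
The electron mass is neglected throughout. With $\sin^2\theta_W=0.231$, the main
decay widths are~\cite{Widths}
\begin{eqnarray}
\Gamma(3\nu)&=&\Gamma_0|\Theta|^2,\\
\Gamma(\nu e^+e^-)&=&\Gamma_0\left(0.1257\,|\Theta|^2+0.462\,|\Theta_e|^2\right)
\ \propto\ |\Theta|^2+3.67\,|\Theta_e|^2,\label{Gee}\\
\Gamma(\nu\pi^0)&=&c_0\Gamma_0|\Theta|^2,\qquad
\Gamma(e^\mp\pi^\pm)\,=\,c_\pm\Gamma_0|\Theta_e|^2 .\label{Gpi}
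\end{eqnarray}
Above the respective thresholds, and with $f_\pi=130.2\,{\rm MeV}$,
\begin{eqnarray}
c_0=\frac{6\pi^2f_\pi^2}{M_N^2}\left(1-\frac{m_{\pi^0}^2}{M_N^2}\right)^2,\qquad
c_\pm=\frac{12\pi^2f_\pi^2|V_{ud}|^2}{M_N^2}
\left(1-\frac{m_{\pi^\pm}^2}{M_N^2}\right)^2 .
\end{eqnarray}

For $M_N\le144\,{\rm MeV}$ the remaining modes, $\nu e^\pm\mu^\mp$ and
$\nu\gamma$, add at most $0.012$ and $0.008$ in units of $\Gamma_0|\Theta|^2$. The
lifetime $\tau_N$ then satisfies
\begin{eqnarray}
\frac{1}{\tau_N}&\le&\Gamma_0|\Theta|^2\left[\,1.15+c_0+(0.462+c_\pm)x_e\right]
\nonumber\\
&\le&\Gamma_0|\Theta|^2\,(1.15+c_0)(1+0.43\,x_e).
\label{life}
\end{eqnarray}
The ratio $(0.462+c_\pm)/(1.15+c_0)$ takes its largest value $0.429$ at
$144\,{\rm MeV}$, where $c_0=0.713$ and $c_\pm=0.337$.

Changing the flavor pattern alters the chiral couplings in $N\to\nu e^+e^-$, and
changing the production mode alters the polarization of $N$. Neither change is
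visible in a detector which does not distinguish $e^+$ from $e^-$, as is the case
for MicroBooNE~\cite{KM}. Once the two charges are identified with each other, the
normalized decay distribution in the rest frame is independent of
$\Theta_\alpha$ and of the spin. The same holds for $N\to\nu\pi^0$. The spin
independence is a known property of Majorana fermions~\cite{Iso}, and we verify
the full statement in Appendix~\ref{shape}.

In the standard cosmology the lifetime is bounded from above. For a
quasi-degenerate pair, Ref.~\cite{Sabti} finds BBN bounds which reach
$0.03$--$0.05\,{\rm s}$ depending on the flavor. Ref.~\cite{Window} adopts
$0.1\,{\rm s}$ in the window as a conservative version of that result, noting that
the original bound is twice as strong. An independent calculation which includes
the CMB gives about $0.03\,{\rm s}$ at $135\,{\rm MeV}$ for tau
mixing~\cite{Mastro}. We take
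\begin{eqnarray}
\tau_N<0.05\,{\rm s}
\label{cosmo}
\end{eqnarray}
in the window, and we also report what happens with $0.1\,{\rm s}$. These bounds
were computed for single flavors. We apply them to mixed patterns, as is done in
Ref.~\cite{Window}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Heavy neutrino flux from stopped kaons}
\label{flux}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Some of the protons in the NuMI beam reach the absorber at the end of the decay
pipe and produce $K^+$ which decay at rest. MicroBooNE is located at
$D\simeq104\,{\rm m}$ from the absorber. The search of Ref.~\cite{uB} uses
$7.01\times10^{20}$ POT and considers $K^+\to\mu^+N$. For general mixing,
$K^+\to e^+N$ contributes as well.

\subsection{The muon line and the electron line}
Let $a_\ell=m_\ell^2/m_K^2$ and $b=M_N^2/m_K^2$. The decay $K^+\to\ell^+N$ emits
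$N$ isotropically with the energy and momentum
\begin{eqnarray}
E_\ell=\frac{m_K}{2}(1+b-a_\ell),\qquad p_\ell=\sqrt{E_\ell^2-M_N^2}.
\label{kin}
\end{eqnarray}
The spectrum thus consists of two lines, which we call the muon line and the
electron line. With the standard two-body width~\cite{Shrock}, their fluxes from
$N_K$ stopped kaons are
\begin{eqnarray}
\phi_\ell=\frac{N_K\,{\rm Br}(K^+\to\mu^+\nu)}{4\pi D^2}\,
\frac{2p_\ell}{m_K}\,\frac{w_\ell\,|\Theta_\ell|^2}{a_\mu(1-a_\mu)^2},\qquad
w_\ell=a_\ell+b-(a_\ell-b)^2 .
\label{phi}
\end{eqnarray}
We assume $\tau_N>10^{-4}\,{\rm s}$, so that less than $1\%$ of the flux is lost
by decays on the way. This holds by a wide margin in the window.

\subsection{Detector response to the two lines}
\label{response}
MicroBooNE sets its limit from the binned score of a classifier. For the muon
line, the mass, momentum and charge-blind decay distribution of $N$ are exactly
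those simulated by the collaboration. The fraction of decays which falls in each
bin is therefore the same for every flavor pattern.

The events of the electron line follow from those of the muon line by a boost
along the line of flight. Since $E_e+p_e=m_K$, its rapidity is
\begin{eqnarray}
\Delta\eta=\ln\frac{m_K}{E_\mu+p_\mu}=0.049,\ 0.051,\ 0.064
\qquad(M_N=100,\ 140,\ 245\,{\rm MeV}).
\end{eqnarray}
This boost changes the energy of an electron or a photon by at most a factor
$e^{\Delta\eta}$, and its direction by at most $\Delta\eta$ radians. In the window
these amount to $5\%$ and $3^\circ$. We describe the effect by a number
$\epsilon\in[0,1]$, such that in every bin the efficiency for the electron line is
at least $\epsilon$ times that for the muon line.

The choice $\epsilon=0$ is always valid, but a value near unity is expected. The
two lines differ in energy by $m_\mu^2/2m_K=11.3\,{\rm MeV}$. For comparison, the
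neighboring mass points $100$ and $150\,{\rm MeV}$ of the MicroBooNE analysis
differ by $12.7\,{\rm MeV}$ in energy and by $0.41$ in rapidity. The collaboration
reports no significant loss of sensitivity when a classifier trained at a
neighboring mass point is used~\cite{uB}. This supports $\epsilon\simeq1$ but does
not replace a detector simulation, and we keep $\epsilon$ explicit.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Event rates and bounds on the mixing}
\label{rates}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Number of events for general mixing}
The probability per unit length of the decay $N\to X$ is
$\Gamma(X)M_N/p_\ell$. The momentum cancels against the phase space in
Eq.~(\ref{phi}), and the number of decays in a volume $V$ is
\begin{eqnarray}
{\rm Events}=V\,\Gamma(X)\sum_\ell\phi_\ell\frac{M_N}{p_\ell}
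=C\,M_Nw_\mu\left(|\Theta_\mu|^2+r\,|\Theta_e|^2\right)\Gamma(X).
\label{events}
\end{eqnarray}
Here $C$ depends on neither the mass nor the mixing, and
\begin{eqnarray}
r=\frac{w_e}{w_\mu}=\frac{b(1-b)}{a_\mu+b-(a_\mu-b)^2}.
\end{eqnarray}

For a Majorana $N$ with $\Theta_e=\Theta_\tau=0$, MicroBooNE finds
$|\Theta_\mu|^2<L$ at $90\%$ CL, with the values of $L$ given in Table~II of
Ref.~\cite{uB}. In the $\nu e^+e^-$ channel, $L=2.94\times10^{-6}$ at
$100\,{\rm MeV}$ and $5.99\times10^{-7}$ at $150\,{\rm MeV}$. The collaboration
interpolates linearly between the mass points and states that this underestimates
the sensitivity. We take the straight line in $L$ itself, which is weaker than a
straight line in $\ln L$:
\begin{eqnarray}
L=\left[\,2.94-0.04682\,(M_N/{\rm MeV}-100)\right]\times10^{-6}.
\label{L}
\end{eqnarray}
The limits in the $\nu\pi^0$ channel are listed in Table~\ref{t2}.

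Now divide the signal for general mixing by the signal of the excluded point
$|\Theta_\mu|^2=L$. The kaon yield, the geometry and the muon-line efficiency
cancel. By Eqs.~(\ref{Gee}), (\ref{Gpi}) and~(\ref{events}), the ratio in every bin
is at least
\begin{eqnarray}
S=\frac{|\Theta_\mu|^2+\epsilon r|\Theta_e|^2}{L^2}\times
\begin{cases}
|\Theta|^2+3.67\,|\Theta_e|^2 & (\nu e^+e^-),\\
|\Theta|^2 & (\nu\pi^0).
\end{cases}
\label{S}
\end{eqnarray}
A signal which exceeds an excluded one in every bin is itself excluded. The bound
on the four-dimensional parameter space is therefore
\begin{eqnarray}
S\le1 .
\label{master}
\end{eqnarray}
It inherits the treatment of backgrounds and systematic errors of Ref.~\cite{uB}.

\begin{table}[t]
\begin{center}
\begin{tabular}{cccc|cccc}\hline
\multicolumn{4}{c|}{$N\to\nu e^+e^-$} & \multicolumn{4}{c}{$N\to\nu\pi^0$}\\
$M_N$ & $10^6L$ & $r$ & $10^6L/\sqrt r$ & $M_N$ & $10^8L$ & $r$ & $10^8L/\sqrt r$\\\hline
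100 & 2.94 & 0.453 & 4.37 & 150 & 21.5 & 0.616 & 27.4\\
120 & 2.00 & 0.531 & 2.75 & 180 & 7.01 & 0.673 & 8.54\\
130 & 1.54 & 0.563 & 2.05 & 200 & 3.95 & 0.700 & 4.72\\
135 & 1.30 & 0.578 & 1.71 & 220 & 3.97 & 0.720 & 4.68\\
140 & 1.07 & 0.591 & 1.39 & 240 & 2.67 & 0.734 & 3.12\\
144 & 0.88 & 0.602 & 1.13 & 245 & 2.26 & 0.737 & 2.63\\\hline
\end{tabular}
\caption{The MicroBooNE limit $L$~\cite{uB}, the weight $r$ of the electron line,
and the resulting bound $L/\sqrt r$ on $|\Theta_e||\Theta|$ for $\epsilon=1$.
Masses are in MeV. The left half uses Eq.~(\ref{L}).}
\label{t2}
\end{center}
\end{table}

\subsection{Comparison with other searches}
\subsubsection{Electron-type mixing}
Since $|\Theta|^2\ge|\Theta_e|^2$, the $\nu e^+e^-$ channel gives, for any
$\Theta_\mu$ and $\Theta_\tau$,
\begin{eqnarray}
|\Theta_e|^2\le\frac{L}{\sqrt{4.67\,\epsilon r}}
=\frac{(7.9,\ 6.4,\ 5.2)\times10^{-7}}{\sqrt\epsilon}
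\qquad(M_N=135,\ 140,\ 144\,{\rm MeV}).
\label{ebound}
\end{eqnarray}
This interval is the gap between the peak searches of PIENU~\cite{PIENU} and
NA62~\cite{NA62}. A search for $K^+\to\pi^0e^+N$ has been proposed to cover it,
with an estimated reach of $2\times10^{-6}$~\cite{Tastet}. For $\epsilon=1$,
Eq.~(\ref{ebound}) is stronger by a factor of $2.5$--$3.8$. Parts of the gap are
also accessible to stopped-pion sources below $139\,{\rm MeV}$~\cite{DAR} and to
T2K above $140\,{\rm MeV}$~\cite{T2K}. We have not made a numerical comparison
with those limits at their end points.

\subsubsection{Electron and tau mixing}
Eq.~(\ref{master}) also implies $|\Theta_e||\Theta|\le L/\sqrt{\epsilon r}$, as
shown in Table~\ref{t2}. For $\Theta_\mu=0$ this is the combination which
Ref.~\cite{AEW} proposed to measure through $N\to\nu\mu^+\mu^-$ above
$211\,{\rm MeV}$. The $\nu\pi^0$ mode, which was used neither there nor by T2K,
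opens earlier and is much faster. At $245\,{\rm MeV}$ its width is $65$ times the
neutral-current width into $\nu e^+e^-$. At this mass we find
\begin{eqnarray}
|\Theta_e|^2\le\frac{6.9\times10^{-11}}{\epsilon}
\left(\frac{10^{-5}}{|\Theta_\tau|^2}\right).
\end{eqnarray}
For $\epsilon=1$, this lies below the level $10^{-9}$ of NA62 as soon as
$|\Theta_\tau|^2>7\times10^{-7}$.

\subsection{Implications of a short lifetime}
A large $\Theta_\tau$ shortens the lifetime without increasing the production
rate. However, it increases the visible width in the same proportion. To make this
quantitative for $100\,{\rm MeV}\le M_N\le144\,{\rm MeV}$, define
\begin{eqnarray}
\tau_*=\frac{1}{(1.15+c_0)\,\Gamma_0L},\qquad
h=\sqrt{x_\mu+\epsilon rx_e}\;g(x_e),\qquad
g(x)=\frac{\sqrt{1+3.67\,x}}{1+0.43\,x}.
\label{defs}
\end{eqnarray}
The time $\tau_*$ decreases monotonically over this range and is listed in
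Table~\ref{t3}. Eq.~(\ref{life}) now reads
$|\Theta|^2(1+0.43\,x_e)\ge L\tau_*/\tau_N$. Applying it to the decay factor of
Eq.~(\ref{S}), we obtain
\begin{eqnarray}
|\Theta_\mu|^2+\epsilon r|\Theta_e|^2\ \le\ L\,\frac{\tau_N}{\tau_*}
\ \le\ 4.1\times10^{-7}\left(\frac{\tau_N}{0.05\,{\rm s}}\right),
\label{linear}
\end{eqnarray}
where the maximum of $L/\tau_*$ occurs at $116\,{\rm MeV}$. For any heavy neutrino
with $\tau_N<0.05\,{\rm s}$, the first inequality tightens the limit on
$|\Theta_\mu|^2$ by a factor between $2.8$ and $8.5$. Applying Eq.~(\ref{life}) to
both factors of Eq.~(\ref{S}) gives
\begin{eqnarray}
S\ \ge\ \left(\frac{h\,\tau_*}{\tau_N}\right)^2 .
\label{Slife}
\end{eqnarray}
Hence $\tau_N\ge h\tau_*$. A short lifetime is possible only if $h$ is small, that
is, if $N$ mixes almost exclusively with the tau flavor.

\subsection{Implications for the seesaw pair}
Suppose that two right-handed neutrinos generate the observed neutrino masses.
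Then $h$ cannot be small. We show in Appendix~\ref{flavor} that each heavy
neutrino with $|\Theta|^2>10^{-7}$ obeys
\begin{eqnarray}
h\ge0.36\quad({\rm NO}),\qquad\quad h\ge\sqrt{0.39\,\epsilon r}\quad({\rm IO}).
\label{hmin}
\end{eqnarray}
These bounds hold for all CP phases and over the $3\sigma$ ranges of the
oscillation parameters. The first one holds even for $\epsilon=0$. A state with
$|\Theta|^2\le10^{-7}$ has $\tau_N>0.8\,{\rm s}$ by Eq.~(\ref{life}), and satisfies
the lifetime bound below trivially.

For a quasi-degenerate pair $N_{1,2}$ the two signals add,\footnote{We assume that
$N_1$--$N_2$ oscillations average out, as is the case for the mass splittings
found in the window~\cite{Window}. In the opposite limit the pair acts as one
Dirac fermion with the same total rate, and MicroBooNE finds the effect of the
Dirac decay kinematics to be negligible~\cite{uB}.} so that $S_1+S_2\le1$. Let
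$h_{\min}$ denote the bound in Eq.~(\ref{hmin}). Eq.~(\ref{Slife}) gives
$\tau_1^{-2}+\tau_2^{-2}\le(h_{\min}\tau_*)^{-2}$. The longer of the two
lifetimes, which are nearly equal at such large mixing, therefore satisfies
\begin{eqnarray}
\tau_N\ \ge\ \sqrt2\,h_{\min}\,\tau_* .
\label{main}
\end{eqnarray}
Similarly, $S_I\ge h_{\min}^2|\Theta_I|^4/L^2$ bounds the total mixing
$U^2=\sum_\alpha U_\alpha^2$, where $U_\alpha^2=\sum_I|\Theta_{\alpha I}|^2$, by
$U^2\le\sqrt2\,L/h_{\min}$.

\begin{table}[t]
\begin{center}
\begin{tabular}{lcccccc}\hline
$M_N$ [MeV] & 100 & 120 & 130 & 135 & 140 & 144\\\hline
$c_0$ & 0 & 0 & 0 & 0 & 0.254 & 0.713\\
$\tau_*$ [s] & 0.426 & 0.251 & 0.220 & 0.215 & 0.179 & 0.142\\
Minimum $\tau_N$ [s], NO & 0.217 & 0.128 & 0.112 & 0.109 & 0.091 & 0.072\\
Minimum $\tau_N/\sqrt\epsilon$ [s], IO & 0.253 & 0.162 & 0.146 & 0.144 & 0.121 & 0.097\\
Maximum $10^6\,U^2$, NO & 11.5 & 7.9 & 6.0 & 5.1 & 4.2 & 3.5\\\hline
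\end{tabular}
\caption{Bounds on the quasi-degenerate pair at $90\%$ CL. No cosmological input
enters this table.}
\label{t3}
\end{center}
\end{table}

The numbers are given in Table~\ref{t3}, which extends beyond the window on both
sides. For NO the lifetime exceeds $0.09\,{\rm s}$ up to $140\,{\rm MeV}$ and
$0.07\,{\rm s}$ up to $144\,{\rm MeV}$, in conflict with Eq.~(\ref{cosmo}). For IO
the same conflict arises provided that $\epsilon>0.27$. The window~(\ref{window})
is thus closed. Together with the result of Ref.~\cite{Window} at the other masses,
we arrive at
\begin{eqnarray}
M_N>0.33\,{\rm GeV}\quad({\rm NO}),\qquad\quad M_N>0.36\,{\rm GeV}\quad({\rm IO}),
\end{eqnarray}
now without exception.

As a check, consider the three benchmark points which Ref.~\cite{Window} gives in
the window. Setting $\epsilon=0$, Eq.~(\ref{S}) becomes
$S_1+S_2=U_\mu^2(U^2+3.67\,U_e^2)/2L^2$, and we find
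\begin{center}
\begin{tabular}{cccc}\hline
 & $M_N$ [MeV] & $10^6\,(U_e^2,\,U_\mu^2,\,U_\tau^2)$ & $S_1+S_2$\\\hline
NO & 120 & $(0.03,\ 2,\ 7)$ & 2.3\\
NO & 140 & $(0.02,\ 1,\ 8)$ & 4.0\\
IO & 140 & $(0.7,\ 0.8,\ 1)$ & 1.8\\\hline
\end{tabular}
\end{center}
All three are excluded by the muon line alone, without any use of cosmology. The
second point has $\tau_N\simeq0.04\,{\rm s}$, so Eq.~(\ref{cosmo}) by itself would
not have closed the window.

Finally, let us relax Eq.~(\ref{cosmo}) to $0.1\,{\rm s}$. The IO window is still
excluded if $\epsilon>0.7$, and of the NO window only
$138\,{\rm MeV}\lesssim M_N\le140\,{\rm MeV}$ remains. This remnant is due to the
straight line~(\ref{L}). By Eq.~(\ref{events}), the excluded number of decays is
proportional to $L^2w_\mu M_N^6$, and it is $26\%$ smaller at $150\,{\rm MeV}$ than
at $100\,{\rm MeV}$. If we assume that in between it does not exceed its value at
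$100\,{\rm MeV}$, then $L=0.89\times10^{-6}$ at $140\,{\rm MeV}$ and
$\tau_N>0.108\,{\rm s}$ throughout the window. The remnant then disappears,
although by a small margin.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{concl}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We have studied heavy neutrinos from stopped kaons without assuming that one
flavor dominates. The MicroBooNE limit extends to the inequality~(\ref{master}) on
all three mixing parameters. It constrains the electron-type mixing in the gap
between the peak searches, and it shows that a large $\Theta_\tau$ tightens the
bounds on $\Theta_e$ and $\Theta_\mu$.

For the quasi-degenerate seesaw pair, the oscillation data guarantee enough
production to force the lifetime above $0.09\,{\rm s}$ between $100$ and
$140\,{\rm MeV}$ in the normal ordering. The corresponding bound in the inverted
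ordering is $0.12\sqrt\epsilon\,{\rm s}$. In the standard cosmology this removes
the last allowed region below $0.33\,{\rm GeV}$.

The one detector quantity which we could not take from the published analysis is
$\epsilon$. It does not enter the result for the normal ordering, and the
collaboration could determine it by passing $K^+\to e^+N$ events through the
existing selection. It would also be worthwhile to extend the $\nu\pi^0$ search
beyond $245\,{\rm MeV}$, toward the masses at which the seesaw pair is still viable.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Details on the decay distributions}
\label{shape}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
After a Fierz transformation of the charged current, the decay
$N\to\nu e^+e^-$ is described by
\begin{eqnarray}
\mathcal{L}=-2\sqrt2\,G_F\sum_\alpha\Theta_\alpha\,
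(\bar\nu_\alpha\gamma^\mu P_LN)\,
\bar e\gamma_\mu(g_{L\alpha}P_L+g_RP_R)e+{\rm h.c.},
\end{eqnarray}
with $g_R=\sin^2\theta_W$ and $g_{L\alpha}=g_R-\frac12+\delta_{\alpha e}$. Let
$P$, $k$ and $p_\pm$ be the momenta of $N$, the light neutrino and $e^\pm$. Let
$s$ be the spin vector of $N$ and $Q_\pm=P\pm M_Ns$. The traces are those of muon
decay. In units of $64G_F^2|\Theta_\alpha|^2$, the squared amplitudes for the two
neutrino helicities are
\begin{eqnarray}
|\mathcal{M}_{\nu_\alpha}|^2&=&g_{L\alpha}^2(Q_-\!\cdot p_+)(k\cdot p_-)
+g_R^2(Q_-\!\cdot p_-)(k\cdot p_+),\\
|\mathcal{M}_{\bar\nu_\alpha}|^2&=&g_{L\alpha}^2(Q_+\!\cdot p_-)(k\cdot p_+)
+g_R^2(Q_+\!\cdot p_+)(k\cdot p_-).
\end{eqnarray}
A Majorana $N$ decays into both, and their sum is
\begin{eqnarray}
&&(g_{L\alpha}^2+g_R^2)\left[(P\cdot p_+)(k\cdot p_-)+(P\cdot p_-)(k\cdot p_+)\right]
\nonumber\\
&&\quad-\,M_N(g_{L\alpha}^2-g_R^2)
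\left[(s\cdot p_+)(k\cdot p_-)-(s\cdot p_-)(k\cdot p_+)\right].
\end{eqnarray}
The second line is odd under $p_+\leftrightarrow p_-$ and drops out of every
charge-blind observable. In the first line the flavor enters only through the
overall factor $g_{L\alpha}^2+g_R^2$. This factor is $0.1257$ for
$\alpha=\mu,\tau$ and $0.5877$ for $\alpha=e$, which reproduces Eq.~(\ref{Gee}).

For $N\to\nu\pi^0$, the two squared amplitudes are proportional to
$|\Theta_\alpha|^2\,k\cdot Q_\pm$ with a common flavor-independent coefficient.
Their sum does not contain $s$, so the decay is isotropic for every flavor pattern.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Details on the flavor ratios}
\label{flavor}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Here we derive Eq.~(\ref{hmin}). The ranges of the individual $x_\alpha$ are
known~\cite{RI,Window}, but we need the correlation between $x_e$ and $x_\mu$.
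With $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$, we allow
\begin{eqnarray}
0.275\le s_{12}^2\le0.345,\qquad0.43\le s_{23}^2\le0.60,\qquad s_{13}^2\le0.0241 .
\end{eqnarray}
For NO we also allow $m_2^2\le8.1\times10^{-5}\,{\rm eV}^2$ and
$2.45\le m_3^2/(10^{-3}\,{\rm eV}^2)\le2.7$. These ranges cover the $3\sigma$
intervals of Ref.~\cite{NuFIT}.

In the parametrization of Casas and Ibarra~\cite{CI}, the mixing of either heavy
neutrino is
\begin{eqnarray}
\Theta_\alpha=\frac{i}{\sqrt{M_N}}\sum_jU_{\alpha j}\sqrt{m_j}\,R_j
\equiv|\Theta|\sum_jU_{\alpha j}z_j,\qquad\sum_jR_j^2=1 .
\end{eqnarray}
The sums run over the two massive light neutrinos, and $\sum_j|z_j|^2=1$. Only the
moduli $|z_j|$ are used below, so the Majorana phases play no role.

For IO we have $z_3=0$. The Cauchy--Schwarz inequality gives
$x_\tau\le1-|U_{\tau3}|^2$, and hence $x_e+x_\mu\ge c_{23}^2c_{13}^2\ge0.39$. Since
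$\epsilon r\le1$ and $g\ge1$ on $[0,1]$, it follows that
$h^2\ge0.39\,\epsilon r$.

For NO we have $z_1=0$. The relation $R_2^2+R_3^2=1$ implies
$|R_2|^2\le|R_3|^2+1$, that is,
\begin{eqnarray}
|z_2|^2\le\frac{m_2}{m_2+m_3}\left(1+\frac{m_3}{M_N|\Theta|^2}\right)\le0.155
\end{eqnarray}
for $M_N\ge100\,{\rm MeV}$ and $|\Theta|^2>10^{-7}$. Applying the three rotations
of the PMNS matrix in turn to $(0,z_2,z_3)$, we find
\begin{eqnarray}
\frac{\Theta_e}{|\Theta|}=c_{13}s_{12}z_2+s_{13}e^{-i\delta}z_3,\qquad
\frac{\Theta_\mu}{|\Theta|}=c_{23}c_{12}z_2+s_{23}\,y,
\label{rot}
\end{eqnarray}
where $y=c_{13}z_3-s_{13}s_{12}e^{i\delta}z_2$. Unitarity gives
$|y|^2=1-x_e-c_{12}^2|z_2|^2$. The first relation in Eq.~(\ref{rot}) yields
$x_e\le(s_{12}|z_2|+s_{13})^2<0.15$. Using $c_{12}^2|z_2|^2\le0.1124$, the second
yields
\begin{eqnarray}
\sqrt{x_\mu}\ \ge\ s_{23}|y|-c_{23}c_{12}|z_2|
\ \ge\ 0.655\sqrt{0.887-x_e}-0.254\ \equiv\ f(x_e).
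\end{eqnarray}
Thus $h\ge f(x_e)g(x_e)$ for any $\epsilon\ge0$. On $[0,0.15]$ the function $f$ is
positive and concave, so $\ln f$ is concave. The same is true of $\ln g$, because
\begin{eqnarray}
(\ln g)''=-\frac{3.67^2}{2(1+3.67\,x)^2}+\frac{0.43^2}{(1+0.43\,x)^2}<0 .
\end{eqnarray}
The product $fg$ therefore takes its minimum at an end point. Its values there are
$f(0)g(0)=0.363$ and $f(0.15)g(0.15)=0.3083\times1.1697=0.3606$, which proves
$h\ge0.36$.

\end{document}
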